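\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\Q}{\mathcal Q}
\newcommand{\I}{\mathcal I}
\newcommand{\Riso}{\mathcal R_{\mathrm{iso}}}
\newcommand{\Iso}{\mathcal I\mathit{so}}
\newcommand{\End}{\mathcal E\mathit{nd}}
\newcommand{\B}{\mathtt B}
\newcommand{\W}{\mathtt W}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tA}{\tilde A}

\title{\bf WHICH STRUCTURES ADMIT\\ A PERTURBATION LEMMA?}
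\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the cellular pairs of colored operads, over any commutative ring, that admit a functorial perturbation lemma. Such a lemma holds if and only if every first-order perturbation problem has a solution, and this is decided by an explicit homological condition.

Markl's Ideal Perturbation Lemma is a special case, and we prove its converse. For unary operations, subject to arbitrary relations, a single recursion turns any first-order formula into a formula valid to all orders.
\end{abstract}

\section{Introduction and results}

We work over a commutative ring $k$. Differentials have degree $-1$, and filtrations of the objects to be perturbed are descending and complete. A \emph{perturbation} of a filtered map is obtained by adding to it a map that raises the filtration.

The Basic Perturbation Lemma transfers a perturbation of the differential along a contraction; see \cite{HK} for its history. Markl \cite{M} showed that no functorial transfer exists for a general homotopy equivalence if both homotopies are to be perturbed. His remedy was the \emph{strong homotopy equivalence}, an algebra over a resolution $\Riso$ of the operad $\Iso$ of isomorphisms.

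\medskip\noindent
{\bf Ideal Perturbation Lemma \cite{M}.} {\em For a strong homotopy equivalence between complete filtered complexes $M$ and $N$, every perturbation of $d_M$ extends functorially to a perturbation of $d_N$ and of the whole equivalence.}

\medskip
Later work has extended the theory in several directions. Crainic \cite{Cr} replaced filtrations by an invertibility condition. Berglund \cite{Be} and Chuang and Lazarev \cite{CL} treated contractions compatible with algebraic operations, and Vok\v r\'\i nek \cite{V} studied functoriality. Hogancamp \cite{Ho} extended the Ideal Perturbation Lemma to curved complexes. Each of these results concerns a structure chosen in advance. Here we ask for which structures a perturbation lemma is true.

\medskip\noindent
{\bf Perturbation Problem for a pair of operads $\cS\subset\R$.} {\em Given a complete filtered $\R$-algebra and a perturbation of its underlying $\cS$-algebra, differentials included, extend it to a perturbation of the $\R$-algebra.}

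\medskip
Markl's case is the pair $(\B,\Riso)$, where $\B$ stands for the trivial operad on the color of $M$. We consider all \emph{cellular} pairs, those built by successively attaching free generators (Definition~\ref{cell}). Any set of colors is allowed, and operations may have any arity, including zero.

Linearizing the problem gives an inclusion of $\R$-modules $\cL'\subset\cL$, described in Section~\ref{lang}. The quotient $\Q=\cL/\cL'$ has one free generator for each color and each generator of $\R$ outside $\cS$. A \emph{central idempotent} of $H(\R)$ is a family of idempotents $c_w\in H_0\R(w;w)$, indexed by the colors, such that
\[
c_w\,\mu=\mu\circ_i c_{w_i}\qquad\text{for all }\mu\in H\R(w_1,\dots,w_n;w),\ 1\le i\le n .
\]
It acts on the homology of any $\R$-module by composition at the output.

\begin{theorem}\label{main}
For a cellular pair $\cS\subset\R$ the following are equivalent.
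\begin{enumerate}
\item[\rm(i)] The Perturbation Problem has a functorial solution.
\item[\rm(ii)] Each instance of it on complete filtered complexes has a solution.
\item[\rm(iii)] Each instance of it on complexes $M_w$ of free $k$-modules with $F^2M_w=0$ has a solution.
\item[\rm(iv)] $\cL'$ is a direct summand of the dg $\R$-module $\cL$.
\item[\rm(v)] There is a central idempotent $c$ of $H(\R)$ such that $c_s=1$ for all colors $s$ of $\cS$ and $c\,H(\Q)=0$.
\end{enumerate}
If they hold, every functorial solution modulo $F^n$, $n\ge1$, extends to a functorial solution.
\end{theorem}

Thus either there is a universal formula valid to all orders, or there is a first-order counterexample on actual chain complexes. If every color of $\R$ is isomorphic in $H_0(\R)$ to a color of $\cS$, then $c=1$ is forced, and (v) says simply that $\Q$ is acyclic.

\begin{corollary}\label{morita}
Let $\cS\subset\R$ be cellular. Suppose that the inclusion is a quasi-isomorphism on all components whose colors lie in $\cS$, and that each color of $\R$ is a retract in $H_0(\R)$ of a color of $\cS$. Then the Perturbation Problem has a functorial solution.
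\end{corollary}

For instance, let $\cS$ be a cellular operad with one color, and let $\R\supset\cS$ be any cellular resolution of the operad describing an isomorphism of two $\cS$-algebras. We obtain an Ideal Perturbation Lemma for homotopy algebras, of the kind proposed in \cite{Md}, over any ring. This much is predicted by the model category argument sketched in \cite[Section~7]{M}. The main new content of Theorem~\ref{main} is the necessity of (v), and with it the passage from (iii) to (i). In particular, Markl's lemma has a converse.

\begin{theorem}\label{converse}
Let $\R$ be a cellular operad with colors $\B,\W$ that are isomorphic in $H_0(\R)$, and let $\alpha:\R\to\Iso$ be a map fixing the colors. The pair $(\B,\R)$ satisfies the conditions of Theorem~\ref{main} if and only if $\alpha$ is a quasi-isomorphism.
\end{theorem}

The operad $\Riso$ has two generators $f_n,g_n$ in each degree $n\ge0$. Let $\R_n$ be generated by those of degree at most $n$, and let $\R_n^+$ be generated by $\R_n$ and $f_{n+1}$.

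\begin{theorem}\label{trunc}
The conditions of Theorem~\ref{main} hold for $(\B,\Riso)$. For every $n\ge1$ they hold for $(\B,\R_n^+)$ and, if $k\ne0$, fail for $(\B,\R_n)$.
\end{theorem}

The failure of (i) for $\R_1$ is Markl's non-existence theorem. The operad $\R_1^+$ is Kontsevich's resolution of $\Iso$ \cite[3.7]{Dr}, and the Appendix gives closed formulas for it. It also yields an exact answer to the problem posed in \cite{M}, where the vanishing of the class $[fh-lf]$ below was shown to be sufficient.

\begin{proposition}\label{exact}
Let $f:M\to N$ and $g:N\to M$ be filtered chain maps, with filtered homotopies satisfying $[d,h]=gf-1$ and $[d,l]=fg-1$. A perturbation $\tilde d_M$ extends to a perturbation of $(d_N,f,g,h,l)$ satisfying the same equations if and only if $g(fh-lf)$ has a perturbation that anticommutes with $\tilde d_M$.
\end{proposition}

For unary operations we can allow relations, such as the side conditions of the Basic Perturbation Lemma, and we obtain a formula.

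\begin{theorem}\label{unary}
Let $\cS\subset\R$ be any pair of operads with only unary operations. If the Perturbation Problem has a solution in every filtered operad $\E$ with $F^2\E=0$, then it has a functorial solution. It is computed from the first-order solution by the recursion~\eqref{dyson}.
\end{theorem}

Example~\ref{counter} shows that this fails for an operad with relations and a binary operation. So cellularity cannot be dropped from Theorem~\ref{main}, and unarity cannot be dropped from Theorem~\ref{unary}.

\medskip\noindent
{\bf Plan of the paper:} Section~\ref{lang} introduces cellular operads and the module $\cL$. Section~\ref{filt} sets up the universal problem and its obstruction theory. In Section~\ref{cent} we extract a central idempotent from first-order solutions. In Section~\ref{retr} we construct functorial solutions. The remaining proofs are in Section~\ref{proofs}, an interpretation is in Section~\ref{concept}, and explicit formulas are in the Appendix.

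\section{Language of operads}\label{lang}

An \emph{operad} is a colored symmetric operad in complexes of $k$-modules. Its components $\R(p)$ are indexed by \emph{profiles} $p=(w_1,\dots,w_n;w)$, $n\ge0$, where $w$ is the output color. We use the Koszul sign rule and write $ab$ for $a\circ_1b$ when $a$ is unary. For a family $x=(x_w)$ of unary operations of a common degree and an element $e$ of profile $p$, put
\[
[x,e]=x_we-(-1)^{|x||e|}\sum_i e\circ_ix_{w_i}.
\]
Then $[x,-]$ is a derivation. If $|x|=-1$, the derivation $d^x=d+[x,-]$ satisfies $(d^x)^2=[dx+x^2,-]$.

\begin{definition}\label{cell}
An operad $\R$ with set of colors $C$ is \emph{cellular} if, as a graded operad, it is free on a well-ordered set $V$ of generators, and each $dv$ involves only generators preceding $v$. A \emph{cellular pair} consists of such an $\R$ and a dg suboperad $\cS$ with colors $C_\cS\subset C$ generated by a subset $V_\cS\subset V$.
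\end{definition}

A dg module is \emph{semi-free} if it has a well-ordered basis in which the differential of each element involves only earlier ones. A quasi-isomorphism between semi-free modules is a homotopy equivalence. We also use that a map which is a quasi-isomorphism on the subquotients of exhaustive, well-ordered increasing filtrations is a quasi-isomorphism.

Finite multisets in a well-ordered set are well-ordered by comparing multiplicities at the largest element where they differ. For cellular $\R$, a basis of $\R(p)$ consists of planar trees with numbered leaves and vertices labelled by $V$. The differential lowers the multiset of labels. Hence $\R(p)$ is semi-free over $k[G]$ for every group $G$ of permutations fixing $p$.

\begin{example}[\cite{M}]
The operad $\Iso$ has colors $\B,\W$, and each of its four unary components is $k$; the other components vanish. The cellular operad $\Riso$ has unary generators $f_n$ with input $\B$ and $g_n$ with input $\W$, of degree $n\ge0$. They change the color for even $n$ and preserve it for odd $n$. With $\mathbf f=\sum f_{2i}$, $\mathbf g=\sum g_{2i}$, $\mathbf h=\sum f_{2i+1}$, $\mathbf l=\sum g_{2i+1}$, the differential is given degreewise by
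\[
d\mathbf f=\mathbf{fh}-\mathbf{lf},\quad d\mathbf g=\mathbf{gl}-\mathbf{hg},\quad
d\mathbf h=\mathbf{gf}-\mathbf{hh}-1,\quad d\mathbf l=\mathbf{fg}-\mathbf{ll}-1 .
\]
There is a map $\alpha:\Riso\to\Iso$ sending $f_0,g_0$ to $1\in k$ and the other generators to zero.
\end{example}

An \emph{$\R$-module}, also called an infinitesimal bimodule, is a collection $N$ with compositions that make $\R\oplus N$ an operad in which $N$ is a square-zero ideal. Let $\langle\xi\rangle$ be the free module on a closed generator $\xi$ of arity $m$. Each of its components is a direct sum of complexes
\begin{equation}\label{free}
\R(q)\otimes\R(q_1)\otimes\dots\otimes\R(q_m),
\end{equation}
shifted by $|\xi|$ and spanned by the elements $\mu\circ_1\xi(\nu_1,\dots,\nu_m)$ with renumbered inputs.

Fix a cellular pair. Let $\cL$ be the free graded $\R$-module on unary generators $x_w:w\to w$ of degree $-1$, for $w\in C$, and generators $\bar v$ of the same degree and profile as $v$, for $v\in V$. Let $\delta:\R\to\cL$ be the derivation with $\delta v=\bar v$. Define the differential by
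\begin{equation}\label{dL}
dx_w=0,\qquad d\delta\mu=\delta d\mu-[x,\mu].
\end{equation}
The second formula, imposed on $V$, holds for all $\mu$, because $d\delta-\delta d$ and $[x,-]$ are derivations. Let $\cL'\subset\cL$ be generated by the $x_s$, $s\in C_\cS$, and the $\bar v$, $v\in V_\cS$, and put $\Q=\cL/\cL'$. All three modules are semi-free: list the $x_w$ first and then the $\bar v$ in the order of $V$.

The next lemma is a chain-level form of the computation of the cotangent complex of an operad by Hoang \cite{Hg}; see also \cite{HH}.

\begin{lemma}\label{leaf}
For $p=(w_1,\dots,w_n;w)$, the map
\[
\bigoplus_{i=1}^n\R(p)\longrightarrow\cL(p),\qquad(\mu_i)\longmapsto\sum_i\mu_i\circ_ix,
\]
is a quasi-isomorphism of degree $-1$. In $H(\cL)$ one has $x\mu=(-1)^{|\mu|}\sum_i\mu\circ_ix$ for $\mu\in H(\R)$.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{dL}. A basis of $\cL(p)$ consists of the trees of $\R(p)$ with one marked edge or one marked vertex. Our map is the inclusion of the trees with a marked leaf. Every other edge is the output of a unique vertex.

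Filter the cokernel by the multiset of labels, ignoring the mark. On a subquotient, the differential replaces a marked vertex by a signed sum of its marked output edge and its marked non-leaf input edges. For each tree this is a triangular map from vertices to non-leaf edges with diagonal entries $\pm1$. So the cokernel is acyclic.
\end{proof}

\section{Filtrations and perturbations}\label{filt}

A \emph{filtered operad} $\E$ has subcomplexes $\E=F^0\supset F^1\supset\cdots$ with $F^a\circ_iF^b\subset F^{a+b}$ and $\E=\varprojlim\E/F^n$. Put $\gr^n\E=F^n/F^{n+1}$. The main example is the operad $\End_M$ of filtration-preserving multilinear maps on a family of complete filtered complexes $M_w$. There $F^a$ consists of the maps that raise the total filtration by $a$.

\begin{definition}
A \emph{perturbation} of a map of dg operads $A:\R\to\E$ consists of elements $x_w\in F^1\E(w;w)$ of degree $-1$ and a map of graded operads $\tA:\R\to\E$, congruent to $A$ modulo $F^1$, such that
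\begin{equation}\label{MC}
dx_w+x_w^2=0,\qquad d^x\tA=\tA d .
\end{equation}
A \emph{problem in $\E$} is a map $A$ together with a perturbation of $A|_\cS$. A \emph{solution} extends the latter to a perturbation of $A$. A \emph{functorial solution} is a choice of solutions natural under maps of filtered operads.
\end{definition}

For $\E=\End_M$, equations \eqref{MC} say that $\tA$ is an algebra structure on the complexes $(M_w,d+x_w)$. If $F^2\E=0$, a perturbation of $A$ is the same as a chain map of modules $\cL\to F^1\E$, given by $x_w\mapsto x_w$ and $\delta\mu\mapsto\tA\mu-A\mu$.

Following Markl, we encode functoriality by a universal example. Adjoin freely to $\R$ the \emph{marked generators} $x_s$, $s\in C_\cS$, and $\bar v$, $v\in V_\cS$. Filter by the number of marked generators and complete. Extend the differential by requiring \eqref{MC} on $\cS$, with $\tA v=v+\bar v$. The formula for $(d^x)^2$ shows that it squares to zero. We call the resulting filtered operad $\T$. Note that $\T/F^2\T=\R\oplus\cL'$.

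Problems in $\E$ are the same as filtered maps $\T\to\E$. So a functorial solution is a solution of the tautological problem in $\T$, and a functorial solution \emph{modulo $F^n$} is a solution in $\T/F^n\T$. If $\tilde\R$ denotes the operad $\T$ of the pair $(\R,\R)$, a functorial solution is a filtered retraction $\tilde\R\to\T$. For $(\B,\Riso)$ this is the kind of retraction constructed in \cite{M}.

The following is the standard obstruction argument.

\begin{lemma}\label{obstr}
Consider a problem in $\E$ for a cellular pair. If $\Hom_\R(\Q,\gr^n\E)$ is acyclic for all $n\ge1$, then the problem has a solution, and every solution modulo some $F^n$ lifts to a solution.
\end{lemma}

\begin{proof}
Let $(x,\tA)$ agree with the given perturbation on $\cS$ and satisfy \eqref{MC} modulo $F^n$. For $n=1$ we may take $x_w=0$ and $\tA v=Av$ outside $\cS$. Put
\[
\Omega_w=dx_w+x_w^2,\qquad\Theta=d^x\tA-\tA d .
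\]
These take values in $F^n$ and vanish on $\cS$, and $\Theta$ is a derivation along $\tA$. They satisfy $d^x\Omega=0$ and $d^x\Theta+\Theta d=[\Omega,\tA(-)]$. Modulo $F^{n+1}$ these identities become
\[
d\Omega=0,\qquad d\Theta+\Theta d=[\Omega,A(-)].
\]
Define a module map $\omega:\Q\to\gr^n\E$ of degree $-1$ by $\omega(x_w)=\Omega_w$ and $\omega(\bar v)=\Theta v$. Then $\omega\delta=\Theta$ and $\omega[x,v]=[\Omega,Av]$. By \eqref{dL}, the identities say that $d\omega+\omega d=0$.

Choose a module map $\beta$ of degree zero with $d\beta-\beta d=-\omega$. Outside $\cS$, add lifts of $\beta(x_w)$ and $\beta(\bar v)$ to $x_w$ and $\tA v$. Modulo $F^{n+1}$, this changes $\Omega_w$ by $d\beta(x_w)$, and it changes $\Theta v$ by
\[
d\beta(\bar v)+[\beta x,Av]-\beta\delta dv=(d\beta-\beta d)(\bar v).
\]
Now \eqref{MC} holds modulo $F^{n+1}$. The corrections converge by completeness.
\end{proof}

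\begin{remark}
If $\Q$ is acyclic, it has a module contraction $\kappa$ with $d\kappa+\kappa d=1$, and one may take $\beta=\omega\kappa$ at every step. In that case curvature can also be allowed. Let $z_w\in F^1\E(w;w)$ be cycles of degree $-2$ with $[z,-]=0$, and replace the first equation of \eqref{MC} by $dx+x^2=z$. The same proof works with $\Omega=dx+x^2-z$. For $(\B,\Riso)$ this is a complete filtered version of Hogancamp's curved lemma \cite{Ho}.
\end{remark}

\section{Central idempotents}\label{cent}

In this section the pair is cellular.

\begin{lemma}\label{root}
Let $c_w\in\R(w;w)$ be cycles of degree zero. Suppose that composition with $c$ at the output is a quasi-isomorphism of $\R(q)$ whenever $q$ has an input color in $C_\cS$. Then it is a quasi-isomorphism of $\gr^n\T$ for each $n\ge1$.
\end{lemma}

\begin{proof}
The complex $\gr^n\T$ is spanned by trees with exactly $n$ marked vertices. Filter it by the multiset of their labels, ordered as in the basis of $\cL$. This filtration is preserved by $c$. On its subquotients the marked generators become cycles, so we may assume that they are cycles.

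Cut each tree at the outputs of those marked vertices that have no other marked vertex between them and the root. The part containing the root lies in some $\R(q)$. The profile $q$ has an input color in $C_\cS$, because $n\ge1$. This decomposes our complex into a direct sum of complexes $\R(q)\otimes_{k[G]}Z$. Here $G$ is the group of permutations fixing $q$, and $Z$ is spanned by the forests cut off, with bare leaves counted as trivial trees.

The element $c$ acts through the factor $\R(q)$, by a $G$-equivariant quasi-isomorphism. Since $\R(q)$ is semi-free over $k[G]$, this is an equivariant homotopy equivalence. It remains a homotopy equivalence after tensoring with $Z$.
\end{proof}

\begin{proposition}\label{necessary}
In Theorem~\ref{main}, condition {\rm(iii)} implies condition {\rm(v)}.
\end{proposition}

\begin{proof}
For a set $X$ of colored graded generators, let
\[
M=\R(X)\oplus\cL'(X)
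\]
be the free algebra on $X$ over $\T/F^2\T=\R\oplus\cL'$. We allow the differential of a generator to be a cycle of $\R(X)$ written in closed generators. The complexes $M_w$ consist of free $k$-modules. Filter them by $F^1M=\cL'(X)$ and $F^2M=0$.

The action of $\T/F^2\T$ is a problem in $\End_M$. By (iii) it has a solution, which is a chain map of modules
\[
\psi:\cL\longrightarrow F^1\End_M
\]
extending the action of $\cL'$. We use two algebras of this form.

\smallskip
\emph{Step 1: construction of $c$.} Let $X$ consist of infinitely many closed generators of degree zero in each color. Given $p=(w_1,\dots,w_n;w)$, choose distinct $a_i\in X$ of colors $w_i$. The component of $\cL'(X)_w$ of multidegree $a_1\cdots a_n$ is $\cL'(p)$. Taking this component of $\psi(e)(a_1,\dots,a_n)$ defines a chain retraction $\sigma:\cL(p)\to\cL'(p)$. Since $\psi$ is a module map,
\[
\sigma(\mu\circ_ix)=\mu\circ_i\gamma_{a_i},
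\]
where, for $a\in X$ of color $u$, the cycle $\gamma_a\in\cL'(u;u)$ is the component of $\psi(x_u)(a)$ of multidegree $a$.

It follows that $H(\cL')\to H(\cL)$ is injective. Call its image $J$. By Lemma~\ref{leaf} we have $[\gamma_a]=c_ax$ for a unique $c_a\in H_0\R(u;u)$. The map $\sigma$ induces a projection of $H\cL(p)=\bigoplus_iH\R(p)$ onto $J(p)$. This projection preserves each summand and acts on the $i$-th one by $\mu\mapsto\mu\circ_ic_{a_i}$. Taking $p=(u;u)$ shows that $c_a$ is idempotent.

Fix one generator $a$ of each color $u$ and put $c_u=c_a$. For any given $i$ we may choose $a_i$ to be the fixed generator. Therefore
\begin{equation}\label{J}
J(p)=\Big\{\sum_i\mu_i\circ_ix\ :\ \mu_i=\mu_i\circ_ic\text{ for all }i\Big\}.
\end{equation}
For $s\in C_\cS$ we have $x_s\in J$, so $c_s=1$.

The submodule $J$ contains $cx$. Hence it contains $cx\mu=\pm\sum_i(c\mu)\circ_ix$ for every $\mu\in H(\R)$. By \eqref{J},
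\begin{equation}\label{half}
c\mu=(c\mu)\circ_ic\qquad\text{for all }i .
\end{equation}
Thus $cH(\cL)\subset J$. Since $H(\Q)=H(\cL)/J$, we get $cH(\Q)=0$.

\smallskip
\emph{Step 2: $c$ acts as the identity on $H\R(p)$ if $p$ has an input color in $C_\cS$.} We may assume that $w_n\in C_\cS$. As $c$ is idempotent, it suffices to show that a cycle $z\in\R(p)$ with $c[z]=0$ is a boundary.

Take $X=\{a_1,\dots,a_n,y\}$, where $a_i$ is closed of degree zero and color $w_i$, and
\[
dy=z(a_1,\dots,a_n).
\]
Give $y$ the multidegree $a_1\cdots a_n$. The component of $\cL'(X)_w$ of this multidegree is then the mapping cone of
\begin{equation}\label{cone}
\cL'(w;w)\longrightarrow\cL'(p),\qquad e\longmapsto\pm\,ez .
\end{equation}

Let $\psi$ be a solution for this algebra. Apply it to $d\delta z=-[x,z]$ and evaluate on $(a_1,\dots,a_n)$. The term $\psi(x)(z(a_1,\dots,a_n))=\psi(x)(dy)$ is a boundary. Hence
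\[
\sum_iz(a_1,\dots,\psi(x)(a_i),\dots,a_n)
\]
is a boundary in $\cL'(X)$. Its component of multidegree $a_1\cdots a_n$ is $\sum_iz\circ_i\gamma_i\in\cL'(p)$. Here $\gamma_n=x_{w_n}$, because $\psi$ extends the action of $\cL'$. For $i<n$, the cycle $\gamma_i\in\cL'(w_i;w_i)$ is the component of $\psi(x)(a_i)$ of multidegree $a_i$.

Being a boundary in the cone of \eqref{cone}, the cycle $\sum_iz\circ_i\gamma_i$ is homologous in $\cL'(p)$ to $ez$ for some cycle $e\in\cL'(w;w)$. By \eqref{J}, the class of $e$ in $H(\cL)$ is $\rho x$ with $\rho=\rho c$. Since $\rho[z]=\rho c[z]=0$, we have in $H(\cL)$
\[
\sum_i[z\circ_i\gamma_i]=[ez]=\pm\sum_i(\rho[z])\circ_ix=0 .
\]
The $i$-th term on the left lies in the $i$-th summand of Lemma~\ref{leaf}, and the last term is $[z]\circ_nx$. So $[z]=0$.

\smallskip
\emph{Step 3: centrality.} By Step 2 and Lemma~\ref{root}, the idempotent $c$ acts invertibly on $H(\gr^1\T)=H(\cL')\cong J$. So it acts as the identity. Applying this to $(\mu\circ_ic)\circ_ix\in J$ gives $(c\mu)\circ_ic=\mu\circ_ic$. Together with \eqref{half}, this yields $c\mu=\mu\circ_ic$.
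\end{proof}

\section{The retraction}\label{retr}

\begin{lemma}\label{orth}
Let $\R$ be cellular and let $c$ be a central idempotent of $H(\R)$. Let $P$ be a semi-free $\R$-module with $cH(P)=0$, and let $N$ be a module such that $c$ acts as the identity on $H(N)$. Then $\Hom_\R(P,N)$ is acyclic.
\end{lemma}

\begin{proof}
Represent the $c_w$ by cycles. We first show that the chain maps $\lambda:\mu\mapsto c\mu$ and $\rho:\mu\mapsto\mu\circ_ic$ of $\R(q)$ are homotopic. They commute, are idempotent up to homotopy, and agree on homology. So $e=\lambda(1-\rho)$ is zero on homology and satisfies $e(1-e)\simeq0$. As $\R(q)$ is semi-free, $1-e$ is a homotopy equivalence, whence $e\simeq0$. Symmetrically $\rho(1-\lambda)\simeq0$, and therefore $\lambda\simeq\rho$.

The $\R$-modules are the dg modules over a dg category $\I$. Its objects are the profiles, and its representable modules are the free modules $\langle\xi\rangle$. Composition with $c$ at the output is an endomorphism of each object of $\I$. These endomorphisms are central in $H(\I)$. Indeed, centrality means that on $H\langle\xi\rangle$ the action of $c$ agrees with the endomorphism induced by $\xi\mapsto c\xi$. On a summand \eqref{free} these two maps are $\lambda$ and $\rho$ applied to the first factor, so they are homotopic.

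A central element acts on Ext groups in the same way through either argument. Since $c$ acts as $0$ on $H(P)$ and as $1$ on $H(N)$,
\[
\operatorname{Ext}^*_{H(\I)}(H(P),H(N))=0 .
\]

We now use the Eilenberg--Moore resolution \cite[3.1]{Ke}, \cite[III.4]{KM}. It replaces $P$ by a homotopy equivalent module with an exhaustive filtration $0=P_{-1}\subset P_0\subset\cdots$, split as graded modules. Each $P_j/P_{j-1}$ is a sum of shifted representables, and the modules $H(P_j/P_{j-1})$, with the connecting maps, form a free resolution of $H(P)$. The induced filtration of $\Hom_\R(P,N)$ is complete and exhaustive, and its $E_2$-term is the Ext group above. A complex with such a filtration and $E_2=0$ is acyclic \cite[5.5.11]{W}.
\end{proof}

\begin{proposition}\label{sufficient}
If condition {\rm(v)} of Theorem~\ref{main} holds, there is a filtered retraction $\tilde\R\to\T$. Every functorial solution modulo $F^n$ extends to one.
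\end{proposition}

\begin{proof}
If the $i$-th input color of $\mu\in H(\R)$ is $s\in C_\cS$, then $c\mu=\mu\circ_ic_s=\mu$. By Lemma~\ref{root}, $c$ acts invertibly, hence as the identity, on $H(\gr^n\T)$ for $n\ge1$. By Lemma~\ref{orth}, all the complexes $\Hom_\R(\Q,\gr^n\T)$ are acyclic. Apply Lemma~\ref{obstr} to the tautological problem in $\T$.
\end{proof}

For the rest of this section, $\cS\subset\R$ is any pair of operads with only unary operations. These are dg categories, and their modules are bimodules. Let $\cL_\R$ be the bimodule generated by symbols $x_w$ and $\delta\mu$, $\mu\in\R$, subject to the relations that make $\delta$ a $k$-linear derivation (compare \cite{BD}). Give it the differential \eqref{dL}. Put $\cL'=\R\otimes_\cS\cL_\cS\otimes_\cS\R$, with its natural map $\iota:\cL'\to\cL_\R$. For cellular pairs this agrees with the earlier notation.

A \emph{first-order formula} is a chain map of bimodules $\sigma:\cL_\R\to\cL'$ with $\sigma\iota=1$. It is the same as a solution of the tautological problem in $\R\oplus\cL'$.

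\begin{theorem}\label{formula}
Let $\sigma$ be a first-order formula. Each problem in a filtered operad $\E$ has a unique solution $(x,\tA)$ satisfying
\begin{equation}\label{dyson}
x_w=\Phi(\sigma x_w),\qquad\tA(\mu)=A(\mu)+\Phi(\sigma\delta\mu),
\end{equation}
where $\Phi:\cL'\to F^1\E$ is defined, for $s\in C_\cS$ and $\nu\in\cS$, by
\[
\Phi(a\otimes x_s\otimes b)=\tA(a)\,x_s\,A(b),\qquad
\Phi(a\otimes\delta\nu\otimes b)=\tA(a)\,(\tA\nu-A\nu)\,A(b).
\]
This solution is functorial.
\end{theorem}

\begin{proof}
The middle factors in $\Phi$ are prescribed and lie in $F^1$. So $\Phi$ modulo $F^{n+1}$ depends only on $\tA$ modulo $F^n$. This gives uniqueness and functoriality.

For existence, suppose that $(x,\tA)$ is a solution in $\E/F^n$ satisfying \eqref{dyson}. For $n=1$ take $(0,A)$. Let $\R$ act on $N=F^1\E/F^{n+1}\E$ on the left through $\tA$ and on the right through $A$, and put $De=de+xe$. Equations \eqref{MC} modulo $F^n$ imply that $D^2=0$ and that $D$ satisfies the Leibniz rule. So $N$ is a dg bimodule.

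Let $(x',A')$ be a lift of $(x,\tA)$ to $\E/F^{n+1}$, with $A'$ merely linear. We claim that it is a perturbation if and only if
\begin{equation}\label{assign}
x_w\longmapsto x'_w,\qquad\delta\mu\longmapsto A'\mu-A\mu
\end{equation}
defines a chain map of bimodules $\cL_\R\to N$. In the structure of $N$ we may replace $(x,\tA)$ by $(x',A')$. The derivation rule then reads
\[
A'(\mu\nu)-A(\mu\nu)=A'(\mu)(A'\nu-A\nu)+(A'\mu-A\mu)A(\nu),
\]
which is the multiplicativity of $A'$; the relation $\delta1=0$ is its unitality. The condition $Dx'=0$ is the first equation of \eqref{MC}. Finally, the second formula of \eqref{dL} becomes
\[
(d+x')(A'\mu-A\mu)=A'd\mu-Ad\mu-x'A(\mu)+(-1)^{|\mu|}A'(\mu)x',
\]
which is $d^{x'}A'\mu=A'd\mu$. This proves the claim.

The same computation for $\cS$ shows that the given perturbation defines a chain map of $\cS$-bimodules $\cL_\cS\to N$. Its extension to $\cL'$ is $\Phi$. So $\Phi\sigma:\cL_\R\to N$ is a chain map of bimodules, and we use it to define $(x',A')$ by \eqref{assign}. This pair lifts $(x,\tA)$, because \eqref{dyson} holds modulo $F^n$. It is a perturbation by the claim, and it extends the given one because $\sigma\iota=1$. It satisfies \eqref{dyson} modulo $F^{n+1}$ by construction. Pass to the limit.
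\end{proof}

\section{Proofs}\label{proofs}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate. A retraction $\cL\to\cL'$ is a solution in $\T/F^2\T$, so (i)$\Rightarrow$(iv). If $F^2M=0$, then $F^2\End_M=0$, so (iv)$\Rightarrow$(iii). Proposition~\ref{necessary} gives (iii)$\Rightarrow$(v). Proposition~\ref{sufficient} gives (v)$\Rightarrow$(i) and the last assertion.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{morita}]
Let $\cL_\cS$ be the module $\cL$ of the operad $\cS$, and let $p$ have all its colors in $C_\cS$. By Lemma~\ref{leaf}, $\cL_\cS(p)\to\cL(p)$ is a quasi-isomorphism. Filter $\cL_\cS(p)\to\cL'(p)$ by the label of the marked generator. By \eqref{free}, on subquotients it is a sum of tensor products of the homotopy equivalences $\cS(q)\to\R(q)$. So it is a quasi-isomorphism too, and $H\Q(p)=0$.

For any other profile, the homology of $\Q$ is a retract of some such $H\Q(p)$. Thus (v) holds with $c=1$.
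\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{converse}]
If $\alpha$ is a quasi-isomorphism, Corollary~\ref{morita} applies. Conversely, assume (v). Since $\B\cong\W$ in $H_0(\R)$, centrality forces $c=1$. Hence $\cL'\to\cL$ is a quasi-isomorphism.

Write $\R(n)$ and $\cL'(n)$ for the components of arity $n$ with all colors $\B$. The map $\alpha$ gives a splitting of complexes $\R(1)=k\oplus K$, with $K=\ker\alpha$. As $\cL'$ is free on $x=x_\B$,
\[
\cL'(n)=\bigoplus_{U\subset\{1,\dots,n\}}\R(n-|U|+1)\otimes x\otimes\R(|U|).
\]
The subcomplex $\bigoplus_i\R(n)\circ_ix$ is a direct summand, and by Lemma~\ref{leaf} it carries all the homology. So the complementary summand is acyclic.

For $n\ne1$ the complement has $1\otimes x\otimes\R(n)$ as a direct summand, and for $n=1$ it has $1\otimes x\otimes K$. Thus $\alpha$ is a quasi-isomorphism on all components with colors $\B$. Since $\W\cong\B$, it is one on all components.
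\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{trunc}]
Each of the operads contains $\R_1$. So $f_0$ is invertible up to homotopy, and (v) is equivalent to $H(\Q)=0$.

Let $\Q_j\subset\Q$ be generated by $x_\W$, the $\bar f_i$ with $i\le j$, and the $\bar g_i$ with $i<j$. These are dg submodules. The module $\Q_0$ is free on $x_\W$ and $\bar f_0$, with $d\bar f_0=-x_\W f_0$. For $j\ge1$, the only term of $df_j$ containing $g_{j-1}$ is $\pm g_{j-1}f_0$. Hence $\Q_j/\Q_{j-1}$ is free on $\bar g_{j-1}$ and $\bar f_j$, with
\[
d\bar g_{j-1}=0,\qquad d\bar f_j=\pm\bar g_{j-1}f_0 .
\]
In each case the components are tensor products with the cone of $f_0\circ-:\R(u;\B)\to\R(u;\W)$, which is contractible. So every $\Q_j$ is acyclic.

For $\R_n^+$ we have $\Q=\Q_{n+1}$, and for $\Riso$ we have $\Q=\bigcup_j\Q_j$. For $\R_n$, the quotient $\Q/\Q_n$ is free on the cycle $\bar g_n$. This cycle is not a boundary, as one sees by applying $\alpha$ to both tensor factors in \eqref{free}.
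\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{exact}]
Put $\mathfrak o=fh-lf$, a cycle of degree one. Given a solution, $\tilde g(\tilde f\tilde h-\tilde l\tilde f)$ is a perturbation of $g\mathfrak o$ that anticommutes with $\tilde d_M$.

Conversely, let $\theta$ be such a perturbation. As in \cite{M}, replace $h$ by $h'=h-g\mathfrak o$. Then $fh'-lf=(1-fg)\mathfrak o=[d,-l\mathfrak o]$, so $(f,g,h',l,-l\mathfrak o)$ is an $\R_1^+$-algebra. Perturb it by Theorem~\ref{trunc}, and put $\tilde h=\tilde h'+\theta$.
\end{proof}

The condition of Proposition~\ref{exact} can already fail in rank three. Let $M=N$ have basis $a,b,e$ in degrees $0,1,0$, with $d=0$, $F^1=ke$ and $F^2=0$. Let $f=g=1$, $l=0$, $ha=b$ and $hb=he=0$. For degree reasons, $g\mathfrak o=h$ is its own only perturbation. It does not anticommute with the differential given by $\tilde db=e$.

\begin{proof}[\bf Proof of Theorem~\ref{unary}]
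The hypothesis, applied to $\E=\R\oplus\cL'$, provides a first-order formula. Now use Theorem~\ref{formula}.
\end{proof}

\begin{example}\label{counter}
Let $k=\mathbb F_2$, with one color. Let $\R$ be generated by a closed constant $t$ of degree zero, a symmetric binary operation $\mu$ of degree zero, and $\nu=d\mu$, subject to $\mu(t,t)=\nu(t,t)=0$. Let $\cS$ be generated by $t$.

If $F^2\E=0$, every perturbation $(x,t+\bar t)$ extends by $\tilde\mu=\mu$ and $\tilde\nu=d^x\mu$. Indeed, $\mu(t+\bar t,t+\bar t)=2\mu(t,\bar t)=0$, and applying $d^x$ gives the other relation.

Now take $M=\mathbb F_2[\epsilon]/(\epsilon^3)$ with the $\epsilon$-adic filtration, $d=0$, $t=0$, and $\mu$ the product. Perturb $t$ to $\epsilon$. Every perturbation of $\mu$ has $\tilde\mu(\epsilon,\epsilon)=\epsilon^2\ne0$, so this problem has no solution.
\end{example}

\section{A conceptual explanation}\label{concept}

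This section is commentary and is not used in the proofs.

Up to a shift, $\Q$ is the relative cotangent complex of $\cS\to\R$ in the sense of \cite{Hg,HH}, so its acyclicity is a form of \'etaleness. For unary operads, $\cL$ resolves the diagonal bimodule $\R$, and $\cL'$ computes $\R\otimes^{\mathbb L}_\cS\R$, again up to a shift. Acyclicity of $\Q$ then says that $\cS\to\R$ is a homological epimorphism, the dg version of the notion in \cite{GL}.

Condition (v) splits $H(\R)$ into two parts that do not interact. The part cut out by $c$ is \'etale over $\cS$, so perturbations propagate to it. The part cut out by $1-c$ does not meet $\cS$ and can be left unperturbed. Theorem~\ref{main} says that these two evident reasons for a perturbation lemma are the only ones.

In commutative algebra the first order does not control the higher ones: the equation $t^p=0$ in characteristic $p$ survives every first-order change of $t$. Example~\ref{counter} imports this phenomenon through a strict symmetry. For cellular operads it is excluded, because the first-order response of the differentials $x_w$ already supplies the idempotent $c$.

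\section{Appendix: Explicit formulas}

Write $x=x_\B$ in $\cL'$, and put $\partial=\tilde d_M-d_M$.

\medskip\noindent
{\bf 8.1. Strong homotopy equivalences.} The linear part of Markl's retraction is the first-order formula
\[
\sigma\delta\mathbf f=\mathbf fx\mathbf h,\quad\sigma\delta\mathbf g=\mathbf hx\mathbf g,\quad
\sigma\delta\mathbf h=\mathbf hx\mathbf h,\quad\sigma(x_\W+\delta\mathbf l)=\mathbf fx\mathbf g .
\]
The recursion \eqref{dyson} becomes
\[
\tilde{\mathbf f}=\mathbf f+\tilde{\mathbf f}\partial\mathbf h,\quad
\tilde{\mathbf g}=\mathbf g+\tilde{\mathbf h}\partial\mathbf g,\quad
\tilde{\mathbf h}=\mathbf h+\tilde{\mathbf h}\partial\mathbf h,\quad
\tilde d_N+\tilde{\mathbf l}=d_N+\mathbf l+\tilde{\mathbf f}\partial\mathbf g .
\]
Iterating it recovers the series of \cite{M}.

\medskip\noindent
{\bf 8.2. Five maps.} An $\R_1^+$-algebra consists of chain maps $f,g$ and maps $h,l,m$ with $dh=gf-1$, $dl=fg-1$ and $dm=fh-lf$. Put
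\[
u=h^2g+gl^2-hgl-gmg,\qquad v=h^3-hgm-gmh+glm .
\]
The Leibniz rule gives $du=gl-hg$ and $dv=gm-h^2+uf$. Using these, one checks \eqref{dL} on generators for the first-order formula
\begin{gather*}
\sigma x_\W=fxg,\qquad\sigma\delta f=fxh,\qquad\sigma\delta g=hxg,\qquad\sigma\delta h=hxh,\\
\sigma\delta l=fxu+mxg,\qquad\sigma\delta m=fxv+mxh .
\end{gather*}
With $Z=(1-\partial h)^{-1}$, Theorem~\ref{formula} gives the perturbed structure
\begin{gather*}
\tilde f=fZ,\qquad\tilde h=hZ,\qquad\tilde g=g+\tilde h\partial g,\qquad\tilde d_N=d_N+\tilde f\partial g,\\
\tilde m=(m+\tilde f\partial v)Z,\qquad\tilde l=l+\tilde m\partial g+\tilde f\partial u .
\end{gather*}

\end{document}
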